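\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Exact growth conditions for negative powers]{Exact growth conditions for negative powers of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
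Let $E$ be a closed subset of the unit circle of Lebesgue measure zero. We determine all sequences $u_n\to\infty$ for which every Hilbert-space contraction $T$ with $\sigma(T)\subset E$ and $\|T^{-n}\|=O(u_n)$ is unitary. The criterion is a Phragm\'en--Lindel\"of principle, and it also governs polynomially bounded operators on Banach spaces. For sequences satisfying a mild regularity condition, it amounts to the vanishing of an explicit Hausdorff measure of $E$. This last statement is false without regularity, even when $E$ is a point.
\end{abstract}

\keywords{Contraction, negative powers, subharmonic function, Hausdorff measure, polynomially bounded operator}

\subjclass[2020]{Primary 47A30, 31A05; Secondary 28A78, 30J15, 47A45}

\maketitle

\section{Introduction}\label{S:intro}

All Banach spaces in this paper are complex, and all operators are bounded and linear. The spectrum of $T$ is written $\sigma(T)$, and a \emph{contraction} is an operator of norm at most one. The unit disk and circle are $\DD$ and $\TT$, and $|\cdot|$ is Lebesgue measure on $\TT$, normalized so that $|\TT|=1$.

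By a \emph{growth sequence} we mean a sequence $(u_n)_{n\ge1}$ with $u_n>1$ and $u_n\to\infty$. We call it \emph{admissible} for a non-empty closed set $E\subset\TT$ if every Hilbert-space contraction $T$ with $\sigma(T)\subset E$ and $\|T^{-n}\|=O(u_n)$ is unitary.

The first results concerned special sets. Following work of Atzmon \cite{At80}, Zarrabi \cite{Za93} proved that $(u_n)$ is admissible for countable $E$ if $\log u_n=o(\sqrt n)$. Esterle \cite{Es94a,Es94b} showed that sequences of polynomial growth are admissible for Beurling--Carleson sets, and that $\exp(n^b)$ is admissible for the middle-thirds Cantor set if $0<b<(\log3-\log2)/(2\log3-\log2)$. Kellay \cite{Ke98} took the study of Beurling--Carleson sets further, and showed that no one sequence is admissible for all closed null sets.

Esterle conjectured that each closed null set has an admissible sequence. Ransford \cite{Ra24} proved this for contractions with $\rank(I-T^*T)<\infty$, and showed that sets of positive measure have no admissible sequence. The rank condition was removed recently, by Ransford (using a suggestion of Nazarov) and independently by Verreault.

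\begin{theorem}[\cite{Ra26,Ve26}]\label{T:RV}
Every closed set $E\subset\TT$ with $|E|=0$ has an admissible growth sequence.
\end{theorem}

Both proofs construct a sequence from the neighbourhoods of $E$, with no claim of optimality. Our purpose is to find all the admissible sequences.

Let $\cS(E)$ be the set of subharmonic functions $v:\DD\to[0,\infty)$, not identically zero, that tend to zero at every point of $\TT\setminus E$. For such $v$, put
\[
\gamma_n(v):=\sup_{z\in\DD}\min\bigl\{v(z),\,n\log(1/|z|)\bigr\}\quad(n\ge1).
\]
These objects appear in \cite{Ve26}, and $e^{-\gamma_n}$ is modelled on the quantity $\delta_n$ of \cite{Ra24}. An operator $T$ is \emph{polynomially bounded with constant $K$} if $\|p(T)\|\le K\max_\TT|p|$ for all polynomials $p$. Here is our main result.

\begin{theorem}\label{T:main}
Let $E\subset\TT$ be closed with $|E|=0$, and let $(u_n)$ be any growth sequence. The following are equivalent.
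\begin{enumerate}[\normalfont(a)]
\item The sequence $(u_n)$ is admissible for $E$.
\item No $v\in\cS(E)$ satisfies $\gamma_n(v)=O(\log u_n)$.
\item If a Banach-space operator $T$ is polynomially bounded with constant $K$, and if $\sigma(T)\subset E$ and $\log\|T^{-n}\|=O(\log u_n)$, then
\[
\|q(T)\|\le K\max_E|q|\quad\text{for all Laurent polynomials }q.
\]
In particular, $\sup_n\|T^{-n}\|\le K$.
\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(a) is implicit in \cite{Ve26}. The new points are its converse and part~(c). The theorem shows that every power $(u_n^k)$ of an admissible sequence is admissible. It also extends Theorem~\ref{T:RV} to polynomially bounded operators on Banach spaces, whereas the analogue for arbitrary Banach-space contractions is false (see \cite[\S1]{Ra24}).

For the sequences met in practice, (b) can be made explicit. Put
\begin{equation}\label{E:h}
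w_n:=\log u_n,\qquad h(t):=\inf_{n\ge1}\,w_n\max\{t,\,w_n/n\}\quad(t>0).
\end{equation}
Then $h$ is positive, continuous and non-decreasing. Let $\Lambda_h$ be the Hausdorff measure on $\TT$ with gauge $h$. If $h(0^+)>0$, this is a multiple of counting measure. We call $(u_n)$ \emph{regular} if there are constants $\beta<1$ and $C_0$ such that
\begin{equation}\label{E:regular}
w_m\le C_0(m/n)^\beta w_n\quad(m\ge n\ge1).
\end{equation}

\begin{theorem}\label{T:Hausdorff}
Let $E\subset\TT$ be closed with $|E|=0$, and let $(u_n)$ be a growth sequence.
\begin{enumerate}[\normalfont(i)]
\item If $\Lambda_h(E)=0$, then every Hilbert-space contraction $T$ with $\sigma(T)\subset E$, $\|T^{-n}\|=O(u_n)$ and $\rank(I-T^*T)<\infty$ is unitary. If $\Lambda_h(E)>0$, then there is such a contraction with $\rank(I-T^*T)=1$.
\item If $(u_n)$ is regular, then it is admissible for $E$ if and only if $\Lambda_h(E)=0$.
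\item Suppose that $(u_n)$ is regular and $\liminf_n w_n/\sqrt n<\infty$. Then every Hilbert-space contraction $T$ with $\sigma(T)\subset E$ and $\log\|T^{-n}\|=o(w_n)$ is unitary if and only if $E$ is $\sigma$-finite for $\Lambda_h$.
\end{enumerate}
\end{theorem}

Part (i) is the sharp form of \cite[Theorem~1.5]{Ra24}. For two examples, let $k>0$ and $0\le\alpha<1$. If $w_n=k\log(n+1)$, then $h(t)\asymp t\log(1/t)$ as $t\to0^+$. If $w_n=n^{(1-\alpha)/(2-\alpha)}$, then $h(t)\asymp t^\alpha$. Both sequences are regular, so we obtain the following corollary.

\begin{corollary}\label{C:examples}
Let $E\subset\TT$ be closed with $|E|=0$.
\begin{enumerate}[\normalfont(i)]
\item For $k>0$, the sequence $(n+1)^k$ is admissible for $E$ if and only if $E$ has zero Hausdorff measure for the gauge $t\log(1/t)$.
\item Let $0\le\alpha<1$ and $b:=(1-\alpha)/(2-\alpha)$. Then $\exp(n^b)$ is admissible for $E$ if and only if $E$ has zero $\alpha$-dimensional Hausdorff measure. The condition $\log\|T^{-n}\|=o(n^b)$ forces Hilbert-space contractions with spectrum in $E$ to be unitary if and only if $E$ is $\sigma$-finite for this measure.
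\end{enumerate}
\end{corollary}

The class of sets in (i) strictly contains the Beurling--Carleson sets. Part (ii) includes the Hilbert-space case of Zarrabi's theorem ($\alpha=0$), and it settles the endpoint for the Cantor set ($\alpha=\log2/\log3$).

Our last result shows that regularity cannot be dropped from Theorem~\ref{T:Hausdorff}(ii).

\begin{theorem}\label{T:example}
For every positive sequence $c_n\to\infty$, there is a non-unitary Hilbert-space contraction $T$ with $\sigma(T)=\{1\}$ and $\liminf_n\|T^{-n}\|/c_n=0$. Consequently, Theorem~\ref{T:Hausdorff}(ii) becomes false if $\beta=1$ is allowed in \eqref{E:regular}.
\end{theorem}

In \S\ref{S:optosub} we pass from operators to subharmonic functions, and in \S\ref{S:subtoop} we go in the opposite direction. Each passage loses a constant factor in $\log\|T^{-n}\|$. In \S\ref{S:compression} we show that such factors can always be recovered, and Theorem~\ref{T:main} follows in \S\ref{S:mainproof}. Theorems~\ref{T:Hausdorff} and~\ref{T:example} are proved in \S\ref{S:Hausdorff} and \S\ref{S:example}, and \S\ref{S:conclusion} lists what remains open.

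\section{From operators to subharmonic functions}\label{S:optosub}

\subsection{Preliminaries}

From now on, $E$ is a non-empty closed subset of $\TT$ with $|E|=0$. We write $ds$ for normalized arc length, $P[\mu]$ for the Poisson integral of $\mu$, and $\ell(z):=\log(1/|z|)$. The letter $C$ stands for constants that may change from line to line.

Let $v\in\cS(E)$. When extended by zero outside $\DD$, it is subharmonic on $\CC\setminus E$, so it is bounded on compact subsets of $\overline\DD\setminus E$. It is unbounded on $\DD$, because a bounded subharmonic function tending to zero almost everywhere on $\TT$ is non-positive. Hence $\gamma_n(v)$ increases to infinity, and $0<\gamma_n(v)\le n\gamma_1(v)<\infty$. For $c\ge0$ we have
\begin{equation}\label{E:gamma}
\gamma_n(v)\le c\iff v(z)\le c\ \text{ whenever }n\ell(z)>c.
\end{equation}

\subsection{Polynomially bounded operators}

For a Hilbert-space contraction, Verreault \cite{Ve26} obtains an element of $\cS(E)$ from the characteristic function. On a Banach space we use the resolvent instead.

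\begin{theorem}\label{T:optosub}
Let $T$ be polynomially bounded with constant $K$, with $\sigma(T)\subset E$. Suppose that $\|q(T)\|>K\max_E|q|$ for some Laurent polynomial $q$. Then there exists $v\in\cS(E)$ with
\[
\gamma_n(v)\le4\log\|T^{-n}\|+O(1).
\]
\end{theorem}

\begin{proof}
Choose a unit vector $x$ and a functional $x^*$ of norm one such that $|\langle q(T)x,x^*\rangle|>K\max_E|q|$. Put $a_j:=\langle T^jx,x^*\rangle$ and $U_n:=\|T^{-n}\|\ge1$. By the Hahn--Banach theorem, for each $n\ge0$ there is a measure $\mu_n$ on $\TT$ with
\[
\|\mu_n\|\le KU_n,\qquad\int\zeta^j\,d\mu_n=a_j\quad(j\ge-n).
\]
By the F.~and M.~Riesz theorem, $\mu_n-\mu_0=\zeta g_n\,ds$, where $g_n\in H^1$ and $\|g_n\|_1\le2KU_n$. Define
\begin{align*}
f(z)&:=\langle(T-z)^{-1}x,x^*\rangle&&(z\in\CC\setminus E),\\
g(z)&:=f(z)-\int\frac{d\mu_0(\zeta)}{\zeta-z}&&(z\in\DD).
\end{align*}
Comparing power series, we see that $g-g_n$ vanishes to order at least $n$ at the origin, and that $f$ is the Cauchy transform of $\mu_0$ on $|z|>1$. It follows that
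\begin{equation}\label{E:jump}
g(z)=f(z)-f(1/\overline z)-P[\overline\zeta\mu_0](z)\quad(0<|z|<1).
\end{equation}

We claim that $g\notin H^1$. Otherwise $\mu:=\mu_0+\zeta g\,ds$ satisfies $\int\zeta^j\,d\mu=a_j$ for all integers $j$. Then $P[\overline\zeta\mu](z)=f(z)-f(1/\overline z)$, which tends to zero on $\TT\setminus E$, so $\mu$ is carried by $E$. As $|E|=0$, we get $\mu=\mu_0|_E$ and $\|\mu\|\le K$, contrary to the choice of $x$ and $x^*$. This proves the claim. In particular, no subsequence of $(g_n)$ is bounded in $H^1$, so $U_n\to\infty$.

Now write $g=g_n+\sum_{j\ge1}(g_{(j+1)n}-g_{jn})$. The $j$-th term of the sum vanishes to order at least $jn$ at $0$ and has $H^1$-norm at most $4KU_n^{j+1}$. Therefore
\begin{equation}\label{E:means}
\int_\TT|g(r\zeta)|\,ds(\zeta)\le6KU_n\quad\text{if }r^n\le1/(2U_n).
\end{equation}
For integers $k\ge\max\{1,\log U_1\}$, put
\[
n_k:=\max\{n:U_n\le e^k\},\quad r_k:=e^{-2k/n_k},\quad\psi_k(\zeta):=\log^+\bigl(e^{-2k}|g(r_k\zeta)|\bigr).
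\]
By \eqref{E:means}, $\int\psi_k\,ds\le6Ke^{-k}$. The subharmonicity of $\log|g|$ and Harnack's inequality give
\begin{equation}\label{E:Harnack}
\log|g(z)|\le2k+P[\psi_k](z/r_k)\le2k+4P[\psi_k](z)\quad(|z|\le r_k^2).
\end{equation}
For large integers $l$, define
\[
v_l:=\Bigl(\log|g|-\log\bigl(1+P[|\mu_0|]\bigr)-4\sum_{k\ge l}P[\psi_k]\Bigr)^+.
\]
This function is subharmonic, and by \eqref{E:jump} it vanishes near each point of $\TT\setminus E$. If every $v_l$ were identically zero, then letting $l\to\infty$ would give $|g|\le1+P[|\mu_0|]$, and so $g\in H^1$. Hence $v_l\in\cS(E)$ for some $l$.

By \eqref{E:Harnack} and \eqref{E:gamma}, we have $\gamma_{n_k}(v_l)\le4k$ for all $k\ge l$. Given $n$, take $k:=\max\{l,\lceil\log U_n\rceil\}$. Then $n\le n_k$, so $\gamma_n(v_l)\le4k$.
\end{proof}

\section{From subharmonic functions to operators}\label{S:subtoop}

The aim of this section is the following converse.

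\begin{theorem}\label{T:subtoop}
For each $v\in\cS(E)$, there is a non-unitary Hilbert-space contraction $T$ with $\sigma(T)\subset E$ and
\[
\log\|T^{-n}\|\le3\gamma_n(v)+O(1).
\]
\end{theorem}

The operator will be multiplication by $z$ on a space of almost analytic functions, in the spirit of Dyn'kin's functional calculus \cite{Dy72}. The difficulty is to show that the space is non-zero.

\subsection{A weighted inequality}

Let $dA$ be normalized area measure on $\DD$. Given positive numbers $(a_k)_{k\ge0}$ with sum $1$, and positive integers $(N_k)_{k\ge0}$ with $N_0=1$, put
\begin{equation}\label{E:rho}
\rho(z):=\sum_{k\ge0}a_kN_k|z|^{2N_k-2}\quad(z\in\DD).
\end{equation}
Thus $\rho\ge a_0$ and $\int\rho\,dA=1$. The next lemma is a one-variable $\dbar$-inequality of H\"ormander type, and its proof follows a method of Berndtsson \cite{Bn92}.

\begin{lemma}\label{L:dbar}
Let $F\in C^\infty(\overline\DD)$. Let $\psi\ge0$ be subharmonic on an open subset of $\CC$ containing $\supp F$, with $\psi=0$ on $\TT\cap\supp F$. Then
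\[
\Bigl(\int_\DD|F|^2e^\psi\rho\,dA\Bigr)^{1/2}\le\|F\|_{L^2(\TT)}+3\Bigl(\int_\DD|\dbar F|^2\frac{e^\psi}{\rho}\,dA\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By mollification and dominated convergence, it is enough to prove $X\le B+3Y$ for smooth subharmonic $\psi$, where
\[
X^2:=\int_\DD|F|^2e^\psi\rho\,dA,\quad B^2:=\int_\TT|F|^2e^\psi\,ds,\quad Y^2:=\int_\DD|\dbar F|^2\frac{e^\psi}\rho\,dA.
\]
Let $\tau(z):=\sum_ka_k(1-|z|^{2N_k})/N_k$. Then $\tau\in C^1(\overline\DD)$, and
\[
0\le\tau\le1-|z|^2,\qquad|\partial\tau|\le1,\qquad\tau\rho\le1.
\]
Green's formula, applied term by term, gives
\[
\int_\DD\tau\,\partial\dbar(|F|^2e^\psi)\,dA=B^2-X^2.
\]
On the other hand,
\begin{align*}
\partial\dbar(|F|^2e^\psi)
&=e^\psi\bigl(|\partial F+F\partial\psi|^2+|\dbar F|^2+|F|^2\partial\dbar\psi\bigr)+2\Re\bigl(\overline F\,\partial(e^\psi\dbar F)\bigr)\\
&\ge e^\psi|\dbar F|^2+2\Re\bigl(\overline F\,\partial(e^\psi\dbar F)\bigr).
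\end{align*}
Multiply by $\tau$ and integrate the last term by parts. Since $\tau=0$ on $\TT$, we get
\[
B^2-X^2\ge-\int_\DD\tau|\dbar F|^2e^\psi\,dA-2\int_\DD|\partial\tau||F||\dbar F|e^\psi\,dA\ge-Y^2-2XY.
\]
Thus $(X-Y)^2\le B^2+2Y^2$, and so $X\le B+3Y$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{T:subtoop}]
Write $\gamma_n:=\gamma_n(v)$. For integers $k\ge\gamma_1$, put
\[
n_k:=\max\{n:\gamma_n\le k\},\qquad t_k:=k/n_k,\qquad N_k:=\lceil1/t_k\rceil.
\]
Note that $t_k\le\gamma_{n_k+1}/n_k\le2\gamma_1$. Put $N_k:=1$ for $0\le k<\gamma_1$, and define $\rho$ by \eqref{E:rho} with $a_k:=6/(\pi(k+1))^2$.

Let $\cG$ be the algebra of those $G\in C^\infty(\overline\DD)$ with $\dbar G=0$ near $E$, and let $\cG_0$ be the ideal of those that vanish near $E$. For $G\in\cG$, set
\[
\|G\|^2:=\int_\TT|G|^2\,ds+\int_\DD|\dbar G|^2\frac{e^v}\rho\,dA<\infty.
\]
Lemma~\ref{L:dbar} with $\psi=0$ shows that
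\begin{equation}\label{E:embed}
\|G\|_{L^2(\rho\,dA)}\le4\|G\|.
\end{equation}
Let $H$ be the quotient of the completion of $\cG$ by the closure of $\cG_0$. This is a Hilbert space, and we write $[G]$ for the class of $G$.

We show first that $[1]\ne0$. If not, there are $F_j\in\cG_0$ with $\|F_j-1\|\to0$. By \eqref{E:embed}, $F_j\to1$ in $L^2(\rho\,dA)$. Apply Lemma~\ref{L:dbar} to $F_j$ with $\psi=v$, and let $j\to\infty$. Fatou's lemma yields $\int e^v\rho\,dA\le1=\int\rho\,dA$. Thus $v=0$ almost everywhere, and hence everywhere, which is a contradiction.

By \eqref{E:embed}, multiplication by $\phi\in\cG$ induces an operator $M_\phi$ on $H$ with
\begin{equation}\label{E:mult}
\|M_\phi\|\le\|\phi\|_\infty+4\sup_\DD\frac{|\dbar\phi|\,e^{v/2}}\rho<\infty.
\end{equation}
The map $\phi\mapsto M_\phi$ is a homomorphism, and $M_\chi=I$ whenever $\chi=1$ near $E$. Let $T:=M_z$. By \eqref{E:mult}, $T$ is a contraction.

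If $\lambda\notin E$, choose a smooth $\chi$ equal to $1$ near $E$ and to $0$ near $\lambda$. Then $M_{\chi/(z-\lambda)}$ is an inverse for $T-\lambda$. Hence $\sigma(T)\subset E$.

For any smooth $\chi$ equal to $1$ near $E$, dominated convergence gives
\[
\|T^n[1]\|\le\|z^n\chi\|\to\|\chi\|_{L^2(\TT)}\quad(n\to\infty).
\]
As $|E|=0$, the limit can be made as small as we like. So $T^n[1]\to0$, and $T$ is not unitary.

It remains to estimate the negative powers. Let $k\ge\gamma_1$. Choose a smooth $\chi$ with $0\le\chi\le1$ and $|\dbar\chi|\le C/t_k$, equal to $1$ where $\ell(z)\le t_k$ and to $0$ where $\ell(z)\ge2t_k$. On the annulus $t_k<\ell(z)<2t_k$ we have $v\le k$ by \eqref{E:gamma}, and
\[
\rho\ge a_kN_k|z|^{2N_k-2}\ge e^{-4}a_k/t_k.
\]
Also $|z|^{-n_k}\le e^{2k}$ on $\supp\chi$. Taking $\phi=\chi z^{-n_k}$ in \eqref{E:mult}, we obtain
\[
\|T^{-n_k}\|\le e^{2k}\bigl(1+C(k+1)^2e^{k/2}\bigr)\le Ce^{3k},
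\]
with $C$ independent of $k$. Given $n$, let $k:=\lceil\gamma_n\rceil$. Then $n\le n_k$, and so $\|T^{-n}\|\le\|T^{-n_k}\|\le Ce^{3\gamma_n}$.
\end{proof}

\section{Compression of subharmonic functions}\label{S:compression}

We now remove the constants $4$ and $3$ in Theorems~\ref{T:optosub} and~\ref{T:subtoop}.

\begin{theorem}\label{T:compression}
For each $v\in\cS(E)$ and $\epsilon\in(0,1)$, there exists $\widetilde v\in\cS(E)$ such that $\gamma_n(\widetilde v)\le\epsilon\gamma_n(v)$ for all $n$.
\end{theorem}

One cannot simply take $\widetilde v=\epsilon v$, because $v$ may increase very abruptly with $|z|$. The function must also be pushed towards the circle, while $E$ stays fixed. We shall split $v$ into pieces attached to small parts of $E$, and shrink each piece towards its own part.

\subsection{A crossing lemma}

Let $\HH$ be the open upper half-plane. The following lemma prevents the shrunken pieces from piling up. It was suggested by the link between non-crossing paths and total positivity \cite{KM59,Fo01}, though the proof uses only the maximum principle.

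\begin{lemma}\label{L:crossing}
Let $A_1,\dots,A_N$ be disjoint compact intervals of $\RR$, numbered from left to right. Let $g_1,\dots,g_N$ be non-negative continuous functions on $\overline\HH$ such that $g_j$ vanishes on $\RR\setminus A_j$ and at infinity. Suppose that they are $C^2$ solutions in $\HH$ of one and the same equation $\Delta g=Qg$, where $Q\ge0$. If $y>0$ and $x_1>\dots>x_N$, then
\[
\sum_jg_j(x_j+iy)\le24M,\quad\text{where }M:=\sup_{\Im\zeta\ge y/2}\ \sum_jg_j(\zeta).
\]
\end{lemma}

\begin{proof}
Put $\zeta_j:=x_j+iy$, let $R_j$ be the vertical ray $\{x_j+it:t\ge y\}$, and set
\[
a_j:=g_j(\zeta_j),\qquad b_{jk}:=\sup_{\zeta\in R_k}\frac{y}{\Im\zeta}\,g_j(\zeta).
\]
Fix $k$. If $\zeta\in R_k$ and $2^ly\le\Im\zeta\le2^{l+1}y$, then the disk with centre $\zeta$ and radius $2^{l-1}y$ occupies more than a third of the rectangle
\[
W_l:=[x_k-2^{l-1}y,\ x_k+2^{l-1}y]\times[2^{l-1}y,\ 5\cdot2^{l-1}y].
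\]
As $g_j$ is subharmonic, $b_{jk}\le3\sum_{l\ge0}2^{-l}(\text{mean of $g_j$ over $W_l$})$. Hence
\begin{equation}\label{E:column}
\sum_jb_{jk}\le6M\quad\text{for each }k.
\end{equation}

We claim that, for all $j$ and $k$,
\begin{equation}\label{E:pair}
a_j\le2b_{jk}\quad\text{or}\quad a_k\le2b_{kj}.
\end{equation}
This is clear if $j=k$. Suppose that $j<k$ and that both inequalities fail. Put
\[
f:=g_j/a_j-g_k/a_k,\qquad\kappa(\zeta):=\Im\zeta/(2y).
\]
Then $g_j/a_j<\kappa$ on $R_k$ and $g_k/a_k<\kappa$ on $R_j$. Consequently
\[
f<\kappa\text{ on }R_k,\quad f>-\kappa\text{ on }R_j,\quad f(\zeta_j)>\kappa(\zeta_j),\quad f(\zeta_k)<-\kappa(\zeta_k).
\]
Since $\Delta f=Qf$, the function $f-\kappa$ is subharmonic where it is positive. By the maximum principle, the component of $\{\zeta\in\overline\HH:f>\kappa\}$ containing $\zeta_j$ meets $\RR$, and it can do so only in $A_j$. So there is a path $\Gamma_j$ from $A_j$ to $\zeta_j$ on which $f>\kappa$. In the same way, there is a path $\Gamma_k$ from $A_k$ to $\zeta_k$ on which $f<-\kappa$.

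The paths $\Gamma_j\cup R_j$ and $\Gamma_k\cup R_k$ in $\overline\HH$ are then disjoint. But the first starts on $\RR$ to the left of the second, and lies to its right at all large heights. This contradicts the Jordan curve theorem, and \eqref{E:pair} is proved.

Let $S:=\sum_ja_j$. By \eqref{E:pair} and \eqref{E:column},
\[
S^2=\sum_{j,k}a_ja_k\le\sum_{j,k}(2b_{jk}a_k+2b_{kj}a_j)\le24MS.\qedhere
\]
\end{proof}

\subsection{Shrinking the pieces}

\begin{proof}[Proof of Theorem~\ref{T:compression}]
We may suppose that $1\notin E$. Choose $c>0$ so large that $v<c$ near the radius $[0,1]$. Define
\[
V(\zeta):=(v(e^{i\zeta})-c)^+\quad(\zeta\in\HH,\ 0<\Re\zeta<2\pi),
\]
and $V:=0$ elsewhere in $\HH$. Let $F:=\{x\in(0,2\pi):e^{ix}\in E\}$, a compact null set. Then $V$ is subharmonic, it vanishes near each point of $\RR\setminus F$, and $V\not\equiv0$ because $v$ is unbounded. Put
\[
m(y):=\sup\{V(\zeta):\Im\zeta\ge y\},\qquad\lambda:=3/\epsilon.
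\]

\emph{Step 1: decomposition.} For small $\eta>0$, let $V_\eta(\zeta):=(V*\phi_\eta)(\zeta+2i\eta)$, where $\phi_\eta$ is a standard mollifier supported in $|\zeta|\le\eta$. Then $V_\eta$ is subharmonic and smooth on $\overline\HH$, and $V_\eta(\zeta)\le m(\Im\zeta)$. As $\eta\to0$, the $V_\eta$ converge to $V$ in $L^1_{\mathrm{loc}}(\HH)$ and stay bounded on compact subsets of $\overline\HH\setminus F$. They are all supported in a fixed closed rectangle $B\subset(0,2\pi)\times[0,\infty)$ whose base contains $F$.

On $\RR$, the function $V_\eta$ vanishes outside $F_\delta:=\{x:\dist(x,F)\le\delta\}$, for some positive $\delta=\delta(\eta)\to0$. Let $A_1,\dots,A_N$ be the components of $F_\delta$, from left to right. The function $Q:=\Delta V_\eta/(V_\eta+\eta)$ is non-negative and smooth, with compact support in $\overline\HH$. Let $g_j$ solve the Dirichlet problem for $\Delta g=Qg$ in $\HH$, with the continuous boundary values $V_\eta1_{A_j}$ on $\RR$ and $0$ at infinity. Then $g_j\ge0$ by the maximum principle. Also $V_\eta+\eta-\sum_jg_j$ is a solution with boundary values $\eta$, so it lies between $0$ and $\eta$. Thus
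\begin{equation}\label{E:sandwich}
V_\eta\le\sum_jg_j\le V_\eta+\eta.
\end{equation}

\emph{Step 2: shrinking.} Pick $e_j\in A_j\cap F$, and define
\[
L_j\zeta:=e_j+\lambda(\zeta-e_j),\qquad G_\eta(\zeta):=\sum_jg_j(L_j\zeta).
\]
We shall use repeatedly the fact that $L_j$ maps the complement of any convex set containing $e_j$ into itself. For a start, it shows that $G_\eta=0$ on $\RR\setminus F_\delta$. So $G_\eta$, extended by zero to the lower half-plane, is subharmonic on $\CC\setminus F_\delta$.

For fixed $\zeta\in\HH$, the points $L_j\zeta$ all have height $\lambda\Im\zeta$, and their real parts decrease strictly with $j$. Lemma~\ref{L:crossing} and \eqref{E:sandwich} therefore give
\begin{equation}\label{E:Gbound}
G_\eta(\zeta)\le24\bigl(m(\lambda\Im\zeta/2)+\eta\bigr)\quad(\zeta\in\HH).
\end{equation}

\emph{Step 3: bounds near $\RR\setminus F$.} Let $x_0\in\RR\setminus F$, let $d:=\dist(x_0,F)$, and let $D:=\{\zeta\in\HH:|\zeta-x_0|<d/2\}$. Cover $F$ by finitely many disjoint open intervals $J$, each meeting $F$ and of length less than $d/2$. Their endpoints lie outside $F$. For small $\eta$, each $A_j$ is contained in some $J$.

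Put $g_J:=\sum_{A_j\subset J}g_j$, and let $D_J$ be the closed upper half-disk with diameter $J$. The function $g_J$ vanishes on $\RR\setminus J$. By \eqref{E:sandwich}, it is bounded on the semicircular part of $\partial D_J$, uniformly for small $\eta$. By the maximum principle, the same bound holds throughout $\HH\setminus D_J$.

If $A_j\subset J$, then $D$ misses $D_J$, and hence so does $L_jD$. All the sets $L_jD$ lie in a bounded set $W\subset\HH$ independent of $\eta$. Integrating with respect to area, we get
\[
\int_DG_\eta=\lambda^{-2}\sum_j\int_{L_jD}g_j\le\sum_J\int_{W\setminus D_J}g_J\le C,
\]
with $C$ independent of $\eta$. By the sub-mean-value property, the $G_\eta$ are uniformly bounded near $x_0$ for small $\eta$.

\emph{Step 4: the limit.} By Steps 2 and 3 and the standard compactness theorem for subharmonic functions, there is a sequence $\eta\to0$ along which $G_\eta$ converges in $L^1_{\mathrm{loc}}(\CC\setminus F)$ to a subharmonic function $G\ge0$. This function vanishes in the lower half-plane. A half-plane is non-thin at its boundary points, so $G=0$ on $\RR\setminus F$. By upper semicontinuity, $G$ tends to zero there. From \eqref{E:Gbound} and the sub-mean-value property,
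\[
G(\zeta)\le24\,m(\lambda\Im\zeta/3)=24\,m(\epsilon^{-1}\Im\zeta)\quad(\zeta\in\HH).
\]

If $D$ is a disk in $\HH\setminus B$, then the disks $L_jD$ lie in a fixed bounded subset of $\HH\setminus B$, where $\sum_jg_j\le\eta$. Thus $\int_DG_\eta\to0$, and $G$ vanishes outside $B$.

Next, let $D\subset\HH$ be a closed disk with $\int_DV>0$. The disks $L_j^{-1}D$ lie in a fixed compact set $W\subset\HH$, and by \eqref{E:sandwich},
\[
\int_WG_\eta\ge\lambda^{-2}\int_DV_\eta\to\lambda^{-2}\int_DV>0.
\]
Hence $G\not\equiv0$.

Finally, define $\widetilde v(e^{i\zeta}):=\epsilon G(\zeta)/24$ for $\zeta\in\HH$ with $0\le\Re\zeta<2\pi$, and $\widetilde v(0):=0$. Then $\widetilde v\in\cS(E)$ and $\widetilde v(z)\le\epsilon\,m(\ell(z)/\epsilon)$. If $n\ell(z)>\epsilon\gamma_n(v)$, then $m(\ell(z)/\epsilon)\le\gamma_n(v)$ by \eqref{E:gamma}, so $\widetilde v(z)\le\epsilon\gamma_n(v)$. Another application of \eqref{E:gamma} completes the proof.
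\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:mainproof}

The three preceding sections now combine as follows.

\begin{proof}[Proof of Theorem~\ref{T:main}]
(a)$\Rightarrow$(b). Suppose that some $v\in\cS(E)$ satisfies $\gamma_n(v)=O(\log u_n)$. By Theorem~\ref{T:compression}, there exists $\widetilde v\in\cS(E)$ with $\gamma_n(\widetilde v)\le\frac13\log u_n$ for all $n$. Theorem~\ref{T:subtoop} then supplies a non-unitary Hilbert-space contraction $T$ with $\sigma(T)\subset E$ and $\|T^{-n}\|=O(u_n)$.

(b)$\Rightarrow$(c). This follows from Theorem~\ref{T:optosub}.

(c)$\Rightarrow$(a). By von Neumann's inequality, a Hilbert-space contraction $T$ is polynomially bounded with constant $1$. If $\sigma(T)\subset E$ and $\|T^{-n}\|=O(u_n)$, then (c) gives $\|T^{-1}\|\le1$, so $T$ is unitary.
\end{proof}

\section{Hausdorff measures}\label{S:Hausdorff}

In this section $w_n$ and $h$ are as in \eqref{E:h}, and $t_n:=w_n/n$.

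\subsection{Finite defect}

Contractions of finite defect correspond to the harmonic members of $\cS(E)$. We take this from Ransford's paper.

\begin{theorem}[\cite{Ra24}]\label{T:Ransford}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item For each finite positive measure $\nu\ne0$ on $E$, there is a Hilbert-space contraction $T$ with $\sigma(T)\subset E$, $\rank(I-T^*T)=1$ and
\[
\log\|T^{-n}\|\le3\gamma_n(P[\nu])+O(1).
\]
\item For each non-unitary Hilbert-space contraction $T$ with $\sigma(T)\subset E$ and $\rank(I-T^*T)<\infty$, there is a finite positive measure $\nu\ne0$ on $E$ with
\[
\gamma_n(P[\nu])\le\log(2\|T^{-n}\|+1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $\theta$ is the singular inner function with measure $\nu$, then the quantity $\delta_n(\theta)$ of \cite{Ra24} equals $\exp(-\gamma_n(P[\nu]))$. For (i), take the compressed shift $S_\theta$ and apply Theorems~2.3 and~2.5 and Corollary~2.9 of \cite{Ra24}.

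For (ii), \cite[\S6 and Theorem~5.5]{Ra24} provide an $N\times N$ inner function $\Theta$ with $1/\delta_n(\Theta)\le2\|T^{-n}\|+1$. The proof of \cite[Theorem~5.7]{Ra24} shows that $\theta:=(\det\Theta)^{1/N}$ is a non-constant singular inner function with measure on $E$, and that $\delta_n(\Theta)\le\delta_n(\theta)$.
\end{proof}

Put $\omega_\nu(t):=\sup\{\nu(I):I\text{ an arc},\ |I|\le t\}$. Splitting $\TT$ into arcs gives the familiar bound
\[
P[\nu](z)\le C\bigl(\omega_\nu(t)/t+\nu(\TT)\bigr)\quad\text{if }\ell(z)\ge t,
\]
with an absolute constant $C$. Take $t=\delta t_n$, where $0<\delta<1$, and note that $h(t_n)\le w_nt_n$. By \eqref{E:gamma}, we obtain
\begin{equation}\label{E:Poisson}
\gamma_n(P[\nu])\le\Bigl(\delta+\frac C\delta\,\frac{\omega_\nu(t_n)}{h(t_n)}\Bigr)w_n+C\nu(\TT).
\end{equation}

We need two classical facts about a continuous non-decreasing gauge $h>0$ with $h(0^+)=0$. The first is Frostman's lemma \cite[\S II]{Ca67}: if $\Lambda_h(E)>0$, then $E$ carries a positive measure $\nu\ne0$ with $\omega_\nu\le h$. The second is due to Besicovitch \cite{Be56} (see also \cite{Ro62}): if the compact set $E$ is not $\sigma$-finite for $\Lambda_h$, then $\Lambda_g(E)>0$ for some gauge $g$ with $g(t)/h(t)\to0$ as $t\to0^+$. In that case, $E$ carries a positive measure $\nu\ne0$ with $\omega_\nu(t)=o(h(t))$.

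Both conclusions about $\nu$ remain valid if $h(0^+)>0$. For the first, use a point mass. For the second, $E$ is uncountable and so carries a non-atomic measure.

\subsection{A Phragm\'en--Lindel\"of principle}

Results of the following kind go back to Dahlberg \cite{Da77} and to Berman and Cohn \cite{BC88}. We prove the version that we need.

\begin{lemma}\label{L:PL}
Let $p\ge1$, and let $v\ge0$ be subharmonic on $\DD$ and tend to zero on $\TT\setminus E$. Suppose that, for each $\eta>0$, there are open arcs $I_j$ covering $E$ and numbers $A_j>0$ such that $|I_j|<\eta$, $\sum_jA_j|I_j|<\eta$, and
\begin{equation}\label{E:PL}
v(z)\le A_j\max\{1,\,|I_j|/(1-|z|)\}^p\quad(z\in\DD)
\end{equation}
for all $j$. Then $v\equiv0$.
\end{lemma}

\begin{proof}
Let $I$ be an open arc with $|I|\le1/2$. Label its endpoints $a,b$ and choose $c\in\TT$ so that $\xi_I(z):=c(z-a)/(z-b)$ maps $\DD$ onto $\HH$ and $I$ onto the negative axis. Then $\pi^{-1}\arg\xi_I$ is the harmonic measure of $I$, and
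\[
\Im\xi_I(z)=\frac{|a-b|\,(1-|z|^2)}{2|z-b|^2}.
\]
Put $\alpha:=\pi/(2p)$, and consider the harmonic function
\[
\phi_I:=\Im(\xi_I^p-\xi_I^{-p})=(|\xi_I|^p+|\xi_I|^{-p})\sin(p\arg\xi_I).
\]
It is non-negative where $\arg\xi_I\le\alpha$. On the curve $\arg\xi_I=\alpha$, the formula for $\Im\xi_I$ gives $2|z-a||z-b|\sin\alpha=|a-b|(1-|z|^2)$, and hence
\[
|\xi_I|+|\xi_I|^{-1}=\frac{|z-a|^2+|z-b|^2}{|z-a||z-b|}\ge\frac{|a-b|\sin\alpha}{1-|z|^2}\ge\frac{2|I|\sin\alpha}{1-|z|}.
\]
So, on this curve, $\phi_I\ge c_p\max\{1,|I|/(1-|z|)\}^p$, where $c_p>0$ depends only on $p$. At a fixed point $z_0\in\DD$, both $\arg\xi_I(z_0)$ and $|\phi_I(z_0)|$ are at most $C|I|$, with $C$ independent of $I$.

Now take a cover as in the hypothesis, with $\eta$ small. By compactness we may suppose it to be finite. The open set
\[
\Omega:=\{z\in\DD:\arg\xi_{I_j}(z)<\alpha\text{ for all }j\}
\]
contains $z_0$. The function $\Phi:=c_p^{-1}\sum_jA_j\phi_{I_j}$ is harmonic and non-negative on $\Omega$, and $v\le\Phi$ on $\partial\Omega\cap\DD$. The set $\partial\Omega\cap\TT$ misses every $I_j$, so $v$ tends to zero there. By the maximum principle, $v(z_0)\le\Phi(z_0)\le C\eta$. Let $\eta\to0$.
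\end{proof}

\begin{theorem}\label{T:PL}
Let $(u_n)$ be regular.
\begin{enumerate}[\normalfont(i)]
\item If $\Lambda_h(E)=0$, then no $v\in\cS(E)$ has $\gamma_n(v)=O(w_n)$.
\item If $\liminf_nw_n/\sqrt n<\infty$ and $E$ is $\sigma$-finite for $\Lambda_h$, then no $v\in\cS(E)$ has $\gamma_n(v)=o(w_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may suppose that $\beta\ge1/2$ and $C_0\ge1$ in \eqref{E:regular}. Put $p:=\beta/(1-\beta)$, and note that $t_n\to0$. Let $v\in\cS(E)$ satisfy $\gamma_m(v)\le Kw_m$ for all $m$, where $K\ge1$.

Suppose that $n$ and $\kappa\le K$ are such that $\gamma_m(v)\le\kappa w_m$ for all $m\ge n$. Given $z\in\DD$, put
\[
R:=\max\{1,\,t_n/(1-|z|)\},\qquad m:=\lceil(2KC_0R)^{1/(1-\beta)}n\rceil.
\]
By \eqref{E:regular}, $\kappa w_m/m\le t_n/(2R)<\ell(z)$. Hence, by \eqref{E:gamma} and \eqref{E:regular},
\[
v(z)\le\kappa w_m\le C_1\kappa w_nR^p,
\]
where $C_1$ depends only on $K$, $C_0$ and $\beta$.

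Suppose further that $J$ is an arc with
\begin{equation}\label{E:choice}
w_n\max\{|J|,t_n\}\le C_2h(|J|).
\end{equation}
Let $I$ be the concentric open arc of length $2\max\{|J|,t_n\}$, and let $A:=C_1\kappa w_n$. Then the pair $(I,A)$ satisfies \eqref{E:PL}, and
\begin{equation}\label{E:cost}
A|I|\le2C_1C_2\,\kappa\,h(|J|).
\end{equation}

(i) Cover $E$ by arcs $J$ with $\sum h(|J|)$ small. For each $J$, choose $n$ satisfying \eqref{E:choice} with $C_2=2$, and take $\kappa=K$. The arcs $I$ are short, because $|I|\le4h(|J|)/\min_nw_n$. By \eqref{E:cost} and Lemma~\ref{L:PL}, $v\equiv0$, a contradiction.

(ii) We first show that, with $C_2$ fixed, $n=n(J)$ can be chosen in \eqref{E:choice} so that $n(J)\to\infty$ as $|J|\to0$. If $h(0^+)=0$, this is automatic with $C_2=2$, since \eqref{E:choice} forces $w_n^2/n\to0$. If $h(0^+)>0$, fix a subsequence along which $w_n^2/n$ is bounded, and let $n(J)$ be its last term with $t_n\ge|J|$.

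Write $E=\bigcup_{k\ge1}E_k$ with $\Lambda_h(E_k)<\infty$, and let $\eta>0$. Choose $\kappa_k\in(0,1)$ with $\kappa_k(\Lambda_h(E_k)+1)<2^{-k}\eta$. Cover $E_k$ by arcs $J$ with $\sum h(|J|)\le\Lambda_h(E_k)+1$. Take them so short that $|I|<\eta$, and that $\gamma_m(v)\le\kappa_kw_m$ for all $m\ge n(J)$. By \eqref{E:cost}, the resulting cover of $E$ has $\sum A|I|\le2C_1C_2\eta$. Again Lemma~\ref{L:PL} gives a contradiction.
\end{proof}

\subsection{The Hausdorff criterion}

\begin{proof}[Proof of Theorem~\ref{T:Hausdorff}]
(i) Suppose that $\Lambda_h(E)>0$, and let $\delta\in(0,1)$. Frostman's lemma gives a positive measure $\nu\ne0$ on $E$ with $\omega_\nu\le\delta^2h$. If $\delta$ is small, then \eqref{E:Poisson} yields $3\gamma_n(P[\nu])\le w_n+O(1)$. Theorem~\ref{T:Ransford}(i) provides the required contraction.

Conversely, suppose that there is a non-unitary contraction as in the statement. By Theorem~\ref{T:Ransford}(ii), there are a positive measure $\nu\ne0$ on $E$ and $K\ge1$ such that $\gamma_n(P[\nu])\le Kw_n$ for all $n$. Given an arc $I$ and $n\ge1$, put $t:=2K\max\{|I|,t_n\}$. If $t<1$, let $z$ be the point of modulus $1-t$ on the radius through the midpoint of $I$. Then, by \eqref{E:gamma},
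\[
\frac{\nu(I)}{(\pi+1)^2\,t}\le P[\nu](z)\le Kw_n.
\]
Thus $\nu(I)\le Cw_nt$. The same holds trivially if $t\ge1$. Taking the infimum over $n$, we get $\nu(I)\le Ch(|I|)$ for all arcs $I$, whence $\Lambda_h(E)>0$.

(ii) If $\Lambda_h(E)=0$, then $(u_n)$ is admissible by Theorems~\ref{T:PL}(i) and~\ref{T:main}. If $\Lambda_h(E)>0$, then it is not, by part (i).

(iii) Let $E$ be $\sigma$-finite. A non-unitary contraction $T$ with $\sigma(T)\subset E$ has $\|T^{-1}\|>1$. If also $\log\|T^{-n}\|=o(w_n)$, then Theorem~\ref{T:optosub} gives $v\in\cS(E)$ with $\gamma_n(v)=o(w_n)$, contrary to Theorem~\ref{T:PL}(ii).

If $E$ is not $\sigma$-finite, then it carries a positive measure $\nu\ne0$ with $\omega_\nu(t)=o(h(t))$. Since $t_n\to0$ and $\delta$ is arbitrary in \eqref{E:Poisson}, we have $\gamma_n(P[\nu])=o(w_n)$. Now apply Theorem~\ref{T:Ransford}(i).
\end{proof}

\section{Contractions with one-point spectrum}\label{S:example}

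For Theorem~\ref{T:example}, we build a subharmonic function whose growth is confined to a very thin cusp. The idea is familiar from examples showing the sharpness of Levinson's $\log\log$ theorem.

\begin{proof}[Proof of Theorem~\ref{T:example}]
Write $z=e^{-y+ix}$ with $|x|\le\pi$. We construct bounded, continuous, non-negative subharmonic functions $v_k$ on $\DD$ such that $v_k$ vanishes near the closed arc $\{e^{ix}:|x|\ge2^{-k-1}\}$. Start with $v_0(z):=(\Re z-\cos\frac14)^+$.

Given $v_k$, put $B_k:=\sup_\DD v_k$, and choose $n_k>k$ with $\log c_{n_k}\ge6(B_k+1)$. Then choose a positive $y_k<1/(2n_k)$ such that $v_k=0$ where $|x|\ge2^{-k-1}$ and $y\le2y_k$. Let
\[
W_k:=\{z:|x|<2^{-k},\ 0<y<2y_k\}.
\]
We also require that $y_k<y_{k-1}$ if $k\ge1$, and that $v_0$ be not identically zero outside $W_0$.

Let $\omega_k$ be the harmonic measure, in $W_k$, of the arc $\{e^{ix}:|x|<2^{-k-3}\}$. Put $s_k:=(A_k\omega_k-1)^+$ on $W_k$ and $s_k:=0$ on the rest of $\DD$. This function is bounded, continuous and subharmonic. Choose $A_k$ so large that $s_k\ge B_k$ on $\{y=y_k,\ |x|\le2^{-k-1}\}$. Then $s_k\ge v_k$ on the whole circle $y=y_k$, so the function
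\[
v_{k+1}:=\begin{cases}\max\{v_k,s_k\},&y>y_k,\\ s_k,&y\le y_k,\end{cases}
\]
is continuous and subharmonic. It vanishes near $\{e^{ix}:|x|\ge2^{-k-2}\}$, which completes the inductive step. Moreover $v_{k+1}=v_k$ outside $W_k$.

The sets $W_k$ decrease and shrink to the point $1$. Hence $v:=\lim_kv_k$ exists, equals $v_k$ outside $W_k$, and belongs to $\cS(\{1\})$. Since $v\le B_k$ where $y\ge2y_k$, we have
\[
\gamma_{n_k}(v)\le\max\{B_k,2n_ky_k\}\le\tfrac16\log c_{n_k}.
\]
By Theorem~\ref{T:subtoop}, there is a non-unitary Hilbert-space contraction $T$ with $\sigma(T)=\{1\}$ and $\|T^{-n_k}\|=O(c_{n_k}^{1/2})$. This proves the first assertion.

For the second, take $c_n=n$ and put $u_n:=2\|T^{-n}\|$. This sequence is non-decreasing. It is unbounded, because the operator constructed in Theorem~\ref{T:subtoop} has a non-zero orbit tending to zero. So $(u_n)$ is a growth sequence that is not admissible for $\{1\}$. The sequence $w_n=\log u_n$ is non-decreasing and subadditive, so $w_m\le2(m/n)w_n$ for $m\ge n$. Yet $h(0^+)=\inf_nw_n^2/n=0$, and therefore $\Lambda_h(\{1\})=0$.
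\end{proof}

\section{Conclusion}\label{S:conclusion}

Theorem~\ref{T:main} characterizes admissibility with no restriction on the sequence. For regular sequences, Theorem~\ref{T:Hausdorff} shows that a single Hausdorff measure decides the matter, and that contractions of defect one are already extremal. Theorem~\ref{T:example} shows that both of these statements can fail for irregular sequences. For those, we do not have a description of condition (b) in terms of coverings of $E$, and it would be interesting to find one.

The proof of Theorem~\ref{T:optosub} relies on polynomial boundedness to produce the measures $\mu_n$. It leaves open the corresponding problem for Hilbert-space operators that are merely power-bounded.

\begin{thebibliography}{99}

\bibitem{At80} A. Atzmon, \emph{Operators which are annihilated by analytic functions and invariant subspaces}, Acta Math. \textbf{144} (1980), 27--63.

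\bibitem{BC88} R. D. Berman and W. S. Cohn, \emph{Phragm\'en--Lindel\"of theorems for subharmonic functions on the unit disk}, Math. Scand. \textbf{62} (1988), 269--293.

\bibitem{Bn92} B. Berndtsson, \emph{Weighted estimates for $\dbar$ in domains in $\CC^n$}, Duke Math. J. \textbf{66} (1992), 239--255.

\bibitem{Be56} A. S. Besicovitch, \emph{On the definition of tangents to sets of infinite linear measure}, Proc. Cambridge Philos. Soc. \textbf{52} (1956), 20--29.

\bibitem{Ca67} L. Carleson, \emph{Selected problems on exceptional sets}, Van Nostrand, Princeton, 1967.

\bibitem{Da77} B. E. J. Dahlberg, \emph{On exceptional sets at the boundary for subharmonic functions}, Ark. Mat. \textbf{15} (1977), 305--312.

\bibitem{Dy72} E. M. Dyn'kin, \emph{An operator calculus based on the Cauchy--Green formula}, Zap. Nauchn. Sem. LOMI \textbf{30} (1972), 33--39.

\bibitem{Es94a} J. Esterle, \emph{Uniqueness, strong forms of uniqueness and negative powers of contractions}, Banach Center Publ. \textbf{30} (1994), 127--145.

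\bibitem{Es94b} J. Esterle, \emph{Distributions on Kronecker sets, strong forms of uniqueness, and closed ideals of $A^+$}, J. Reine Angew. Math. \textbf{450} (1994), 43--82.

\bibitem{Fo01} S. Fomin, \emph{Loop-erased walks and total positivity}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3563--3583.

\bibitem{KM59} S. Karlin and J. McGregor, \emph{Coincidence probabilities}, Pacific J. Math. \textbf{9} (1959), 1141--1164.

\bibitem{Ke98} K. Kellay, \emph{Contractions et hyperdistributions \`a spectre de Carleson}, J. London Math. Soc. (2) \textbf{58} (1998), 185--196.

\bibitem{Ra24} T. Ransford, \emph{Negative powers of Hilbert-space contractions}, J. Funct. Anal. \textbf{286} (2024); arXiv:2310.10754.

\bibitem{Ra26} T. Ransford, \emph{A proof of Esterle's conjecture on negative powers of Hilbert-space contractions}, preprint (2026), arXiv:2605.16004.

\bibitem{Ro62} C. A. Rogers, \emph{Sets non-$\sigma$-finite for Hausdorff measures}, Mathematika \textbf{9} (1962), 95--103.

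\bibitem{Ve26} W. Verreault, \emph{A proof of conjectures of Esterle and Ransford on negative powers of contractions}, preprint (2026), arXiv:2606.13495.

\bibitem{Za93} M. Zarrabi, \emph{Contractions \`a spectre d\'enombrable et propri\'et\'es d'unicit\'e des ferm\'es d\'enombrables du cercle}, Ann. Inst. Fourier (Grenoble) \textbf{43} (1993), 251--263.

\end{thebibliography}

\end{document}
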